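\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Linear-time algorithm for near-optimal disordered lattices with any constant coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a randomized algorithm that turns a Poisson cloud in dimension $d\ge2$ into a connected lattice with any constant coordination number $q\ge3$, in expected linear time. The linear-time construction of Schrauth and Portela [arXiv:1907.05040] is limited to even $q$, and its geometry is known from numerical evidence. For the new lattice we prove that the expected total bond length is within a factor $1+\varepsilon$ of the minimum, that long bonds are suppressed as $e^{-cr^d}$, and that shortest paths scale as $N^{1/d}$. A window spanning a fixed fraction of the system agrees in law with a single isotropic infinite lattice, up to an error $e^{-cN}$. This holds even for odd $q$, where we show that every wiring rule of bounded range must leave defects. As an application, we prove that the Ising model on the lattice orders at a positive temperature for every $q\ge3$.
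\end{abstract}

\maketitle

\section{Introduction}

A random lattice is obtained by scattering points in space and joining nearby ones. Familiar examples are the Delaunay triangulation and the relative neighborhood graph (RNG)~\cite{toussaint}. Their bonds are short, and on large scales they inherit the dimension of the surrounding space. In statistical physics they are used to ask whether \emph{topological} disorder changes a phase transition. The criteria of Harris~\cite{harris} and of Barghathi and Vojta~\cite{bv} address this question, and it is still being tested numerically~\cite{fan}.

In these graphs the number of neighbors varies from site to site. The Constant Coordination (CC) lattice of Schrauth, Richter and Portela~\cite{srp} removes this variation: all $N$ sites have $q$ bonds, which are shortened by simulated annealing at a cost $\mathcal O(N^2)$. Schrauth and Portela~\cite{sp} reduced the cost to $\mathcal O(N)$ by working in staggered cubic cells. They also stressed \emph{micro-scale equivalence}, the requirement of finite-size scaling that local structure be independent of system size. As they point out, their scheme needs even $q$. This excludes threefold coordination, the natural choice for planar amorphous networks. Their annealing also comes with no guarantee on the length reached or on connectedness.

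Other work meets some of these requirements separately. Sasaki~\cite{sasaki} samples regular graphs with power-law bonds on a hypercubic grid by a Markov chain. On a Poisson cloud, Holroyd \emph{et al.}~\cite{hpps} obtain matchings ($q=1$) with length tail $e^{-cr^d}$. Deijfen~\cite{deijfen} obtains prescribed degrees with finite mean bond length, without connectedness. Deijfen, H\"aggstr\"om and Holroyd~\cite{dhh} obtain connected graphs, without a length estimate. For general metrics, Cornelissen \emph{et al.}~\cite{cornelissen} approximate the shortest connected regular graph within a constant factor in polynomial time.

In this paper we meet all the requirements with one linear-time algorithm, for every $q\ge3$. The length optimization follows Karp's partitioning strategy for the traveling salesman problem~\cite{karp}. The main new ingredient is a way of solving the global parity constraint of odd $q$ that leaves no long-range trace in the statistics of the lattice. All results are proved, and no simulations are reported.

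Sec.~\ref{sec:concept} states the results and the idea. Sec.~\ref{sec:details} describes and analyzes the algorithm. Shortest paths are treated in Sec.~\ref{sec:dimension} and the Ising model in Sec.~\ref{sec:application}. We conclude in Sec.~\ref{sec:conclusion}.

\section{Basic Concept}
\label{sec:concept}

The sites form a Poisson process $\Pi$ of unit intensity on the $d$-dimensional torus of side $L$. We write $|x-y|$ for the distance, $B(x,r)$ for a closed ball, and $v_d$ for the volume of the Euclidean unit ball. A \emph{CC lattice} is a connected graph on $\Pi$, without loops or double bonds, in which every site has degree $q$. One exists exactly when $N=|\Pi|$ exceeds $q$ and $qN$ is even. The symbols $\PP$ and $\EE$ refer to the law conditioned on this event, and $\PP_0$ to the unconditioned law.

Let $\len(G)$ be the total bond length of $G$, and $\OPT$ its minimum over all CC lattices on $\Pi$. Let $s(u)$ be the site nearest to a point $u$, and $D(u,v)$ the number of bonds on a shortest path from $s(u)$ to $s(v)$. The \emph{window} $G|_B$ consists of the sites in a ball $B$ and the bonds at these sites, recorded relative to the center of $B$. Arithmetic on reals, rounding, square roots and drawing a uniform random number take unit time.

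\begin{theorem}\label{thm:main}
Fix $d\ge2$, $q\ge3$ and $\varepsilon>0$. There are constants $c,C>0$ and a randomized algorithm that almost surely returns a CC lattice $G_L$, such that for all $L\ge C$:
\begin{enumerate}
\item[(a)] The expected running time is at most $CL^d$.
\item[(b)] $\EE\len(G_L)\le(1+\varepsilon)\,\EE\,\OPT$.
\item[(c)] The expected number of bonds longer than $r$ is at most $CL^de^{-cr^d}$.
\item[(d)] $c|u-v|\le\EE D(u,v)\le C|u-v|$ whenever $|u-v|\ge C$.
\item[(e)] On any ball $B$ of radius $L/60$, the laws of $G_L|_B$ and $G_\infty|_B$ differ by at most $Ce^{-cL^d}$ in total variation. Here $G_\infty$ is a connected $q$-regular graph on a Poisson cloud in $\mathbb R^d$, whose law does not depend on $L$ and is invariant under all isometries. Moreover, two windows of $G_L$ of radius $r$, with centers at least $60r$ apart, are within $Ce^{-cr^d}$ of being independent in total variation.
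\end{enumerate}
\end{theorem}

The order in (a) is the size of the output. The power $d$ in (c) cannot be raised, since a Poisson site has no other site within distance $r$ with probability $e^{-v_dr^d}$. The range $q\ge3$ is also complete, since a CC lattice with $q=2$ is a single ring.

The restriction of Ref.~\cite{sp} to even $q$ is not an accident. Say that a wiring rule has \emph{range $r$} if the neighbors of each site $x$ lie in $B(x,r)$ and are determined by the sites in that ball. The rule may use independent random labels on those sites, and shared randomness independent of the cloud.

\begin{theorem}\label{thm:parity}
Let $q$ be odd, and apply a rule of range $r$ to a unit Poisson process in $\mathbb R^d$. Any given ball of radius $3r$ contains a site of degree other than $q$ with probability at least $\frac12(1-e^{-2v_dr^d})$.
\end{theorem}

\begin{proof}
Center the ball at $0$. Let $n$ count the sites in $B(0,r)$, let $n'$ count those in $B(0,3r)\setminus B(0,r)$, and let $X$ count the bonds leaving $B(0,3r)$. Such bonds start outside $B(0,2r)$, so $(X,n')$ is independent of $n$. If all degrees in the ball equal $q$, summing them gives $n\equiv X+n'\pmod 2$. But $n$ takes each parity with at least the stated probability.
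\end{proof}

Related parity obstructions are known for Poisson matchings on the line~\cite{hpps,aah}. The connection phase of Ref.~\cite{sp} has bounded range, and annealing preserves degrees. Hence no choice of fixed cells and layers extends that scheme to odd $q$.

We therefore include one global step. The cloud is divided into clusters, and neighboring clusters are joined by one or two bonds. A cluster of $n$ sites with $k$ outgoing bonds can be completed only if $qn-k$ is even. These conditions form a linear system modulo 2, which can be solved in linear time on a spanning tree.

An arbitrary solution could imprint that tree on the lattice. To prevent this we draw the solution \emph{uniformly}, and we give every cluster a core whose number of sites has \emph{exactly fair} parity. The solution then consists of independent fair bits. One could equally well draw these bits first and adapt the cores to them, which is a local procedure. Thus the wiring depends nonlocally on the cloud, while the joint law of cloud and wiring is local.

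\section{Algorithmic Details}
\label{sec:details}

Put $m=q^4+2\cdot3^d$ and define $\rho$ by $v_d\rho^d=m$. A Poisson variable with integer mean $m$ takes the values $m-1$ and $m$ with equal probability:
\begin{equation}\label{eq:fair}
e^{-m}\frac{m^{m-1}}{(m-1)!}=e^{-m}\frac{m^m}{m!}.
\end{equation}
The algorithm has two further parameters, a length $\ell\ge4\rho+4$ and a cutoff $M$, both chosen below from $d,q,\varepsilon$. It uses the following lemma, proved in Appendix~\ref{sec:repair}.

\begin{lemma}\label{lem:repair}
Let $Y$ be a set of at least $q^4-1$ sites in a ball of radius $R$, and let $f:Y\to\{q-1,q\}$ have even sum. Let $F$ be a simple graph on $Y$ with $\deg_F\le f$ and $j$ components, and put $k=\sum_Y(f-\deg_F)$. Then there is a connected simple graph on $Y$ with degrees $f$ and length at most
\[
\len(F)+C(d,q)\,R\,(k+j)^{1-1/d}.
\]
Without the length requirement, such a graph can be built from any ordering of $Y$ in polynomial time.
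\end{lemma}

The construction has five phases.
\begin{enumerate}
\item \textbf{Hubs.} Draw an independent Poisson process $\Xi$ of \emph{candidates}, with intensity $\ell^{-d}$. The \emph{core} of a candidate $\xi$ is $B(\xi,\rho)$. Call $\xi$ a \emph{hub} if no other candidate lies within $2\rho$, as in Mat\'ern's hard-core process~\cite{matern}, and its core holds $m-1$ or $m$ sites. Let $H$ be the set of hubs. If $H=\emptyset$, number the sites randomly modulo $N$, join $i$ to $i\pm1,\dots,i\pm\lfloor q/2\rfloor$ and, for odd $q$, to $i+N/2$, and stop.

\item \textbf{Clusters.} The cluster $Y_h$ consists of the $n_h$ sites in the Voronoi cell of the hub $h$. Form the RNG $\Gamma$ of the hubs: $hh'$ is an edge unless some hub $z$, called a \emph{witness}, satisfies $\max(|z-h|,|z-h'|)<|h-h'|$.

\item \textbf{Parities.} For even $q$, set $\tau_e=0$ on all edges of $\Gamma$. For odd $q$, draw the bits $(\tau_e)$ uniformly among the solutions of
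\begin{equation}\label{eq:parity}
\sum_{e\ni h}\tau_e\equiv n_h\pmod 2\qquad(h\in H).
\end{equation}

\item \textbf{Links.} Each hub ranks its edges by length and its core sites by distance from itself. It reserves sites $2i-1$ and $2i$ for its $i$th edge. For each edge $e$, join the first reserved sites at its two ends. If $\tau_e=0$, join the second ones as well. These bonds are called \emph{links}.

\item \textbf{Interiors.} Put $f=q-1$ at the ends of links and $f=q$ elsewhere. If $n_h\le M$, place on $Y_h$ a shortest connected simple graph with degrees $f$, found by exhaustive search. Otherwise use the polynomial construction of Lemma~\ref{lem:repair} with no initial bonds. Resolve all choices by ordering the sites by distance from $h$.
\end{enumerate}

Below, $c$ and $C$ are positive constants that do not depend on $L$ and may change from line to line. We take $L$ large enough that $\PP\le3\PP_0$. Sums over Poisson points are evaluated with the Mecke formula~\cite{lastpenrose}: the expected sum is the intensity times the integral of the expected summand, with a point added at the integration variable.

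\subsection{Correctness}

\begin{lemma}\label{lem:rng}
The graph $\Gamma$ is connected and has degrees at most $3^d$. Suppose that every point of $B(y,2r)$ is within $r$ of a hub. Then every edge through $y$, drawn as a shortest segment, has length at most $4r$. If $y$ is itself a hub, its cell lies in $B(y,r)$.
\end{lemma}

\begin{proof}
A pair $hh'$ that is not an edge can be replaced by the two shorter pairs $hz$ and $zh'$. Repeating this yields a path, so $\Gamma$ is connected.

Almost surely all distances between hubs are distinct. If $hy$ and $hz$ are edges with $|h-y|<|h-z|$, then $|y-z|\ge|h-z|$, since $y$ is not a witness. Lifting to $\mathbb R^d$ around $h$ can only increase $|y-z|$, so the two edges form an angle of at least $60^\circ$. Their unit direction vectors are thus centers of disjoint open balls of radius $1/2$ inside a ball of radius $3/2$. There are at most $3^d$ of them.

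An edge through $y$ longer than $4r$ contains a point of $B(y,2r)$ at distance at least $2r$ from both ends. A hub within $r$ of that point would be a witness. Finally, cells are star-shaped about their hubs. If the cell of $y$ left $B(y,r)$, it would contain a point at a distance in $(r,2r]$ from $y$. That point has a closer hub, a contradiction.
\end{proof}

To solve Eq.~\eqref{eq:parity}, which is a $T$-join problem~\cite{ej}, take a spanning tree of $\Gamma$ and put independent fair bits on the other edges. The tree bits are then forced, working inward from the leaves. The last equation holds because $N$ is even. Every solution arises exactly once, so the result is uniform.

Each core lies in its own cell, and its at least $m-1$ sites suffice for Phase~4 and Lemma~\ref{lem:repair}. The number of links at $h$ is $\sum_{e\ni h}(2-\tau_e)\equiv qn_h \pmod 2$, so $f$ has even sum on $Y_h$. The output is therefore simple and $q$-regular. It is connected because the clusters are connected and every edge of $\Gamma$ carries a link.

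\subsection{Computational cost and long bonds}

For $r\ge\ell$, fix an $r/2$-net of $B(x,12r)$ with at most $49^d$ points. Let $A(x,r)$ be the event that every net point has a hub within $r/2$. On this event every point of $B(x,12r)$ is within $r$ of a hub. The event depends only on $\Pi$ and $\Xi$ in $B(x,15r)$.

\begin{lemma}\label{lem:void}
For $L\ge8\ell$, with constants depending only on $d$ and $q$,
\[
\PP_0\big(H\ne\emptyset,\ A(x,r)\text{ fails}\big)\le Ce^{-c(r/\ell)^d},\qquad
\PP_0(H=\emptyset)\le Ce^{-c(L/\ell)^d}.
\]
The bounds also hold when one point is added to $\Pi$ or $\Xi$ at a fixed position.
\end{lemma}

\begin{proof}
Consider the event that a ball $B(z,\ell)$ contains exactly one candidate, which lies in $B(z,\ell/2)$ and has $m-1$ or $m$ sites in its core. This event depends only on that ball and produces a hub in it. Its probability, $v_d2^{-d}e^{-v_d}\cdot2e^{-m}m^m/m!$, is independent of $\ell$.

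If $r/2$ is less than the diameter of the torus, a ball of radius $r/2$ contains at least $c(r/\ell)^d-1$ disjoint balls of radius $\ell$. An added point affects at most one of them. Independence and a union bound over the net give the first estimate. For larger $r$, $H\neq\emptyset$ implies $A(x,r)$. Packing the whole torus gives the second estimate.
\end{proof}

The case $H=\emptyset$ is thus exponentially rare in $L^d$. There the running time and the total length are polynomial in $N$ and $L$, and no bond is longer than $\sqrt d\,L/2$. By the Cauchy--Schwarz inequality this case does not affect (a)--(c), and we omit it in their proofs.

Let $R_h$ be the least $r\in\{\ell,2\ell,\dots\}$ for which $A(h,r)$ holds. Let $Q_h$ count the sites and candidates in $B(h,15R_h)$. The Mecke formula and Lemma~\ref{lem:void} give
\begin{equation}\label{eq:radius}
\EE\,\#\{h:R_h>i\ell\}\le C(L/\ell)^de^{-ci^d},\qquad
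\EE\sum_hR_h^d\le CL^d,
\end{equation}
with constants independent of $\ell$. Now split according to the value of $R_h$, and apply Cauchy--Schwarz to the Poisson counts. For every fixed $p$ and all $r\ge0$ this gives
\begin{equation}\label{eq:moments}
\EE\sum_h(Q_hR_h)^p\,\mathbf 1\{R_h>r\}\le CL^de^{-cr^d},
\end{equation}
where the constants now depend on $\ell$ and $p$.

Store the sites and candidates in buckets of side about one. The buckets have no influence on the output. Phase~1 then takes expected time $\mathcal O(L^d)$, and Phase~3 takes time $\mathcal O(|H|)$. For each hub, find $R_h$ by testing $r=\ell,2\ell,\dots$ in turn. By Lemma~\ref{lem:rng}, its cluster and its edges can be read off from $B(h,4R_h)$. Since $M$ is a constant, the work for $h$ in Phases 2, 4 and 5 is polynomial in $Q_hR_h$. Equation~\eqref{eq:moments} proves (a).

At most $qQ_h$ bonds touch $Y_h$, and each has length at most $4R_h+2\rho\le5R_h$. Equation~\eqref{eq:moments} therefore also proves (c).

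\subsection{Total bond length}

In this subsection constants depend only on $d$ and $q$. Let $G^*$ be an optimal CC lattice, and let $X_h$ count its bonds with exactly one end in $Y_h$. Restrict $G^*$ to $Y_h$. Since $G^*$ is connected, the restriction has at most $X_h+1$ components. Delete one bond at each link end that still has degree $q$, which takes at most $2\cdot3^d$ deletions.

Lemma~\ref{lem:repair} applies to the resulting graph with $k+j\le C(X_h+1)$, and bounds the length of the optimal interior. An interior with $n_h>M$ has length at most $qn_hR_h$, and the links at $h$ have total length at most $CR_h$. Hence
\begin{equation}\label{eq:excess}
\len(G_L)-\OPT\le C\sum_hR_h(X_h+1)^{1-1/d}+\frac qM\sum_hn_h^2R_h .
\end{equation}

We now show that few bonds of $G^*$ are cut. Put $t=\sqrt\ell$ and $w=\ell\ln\ell$. At most $\OPT/t$ bonds of $G^*$ are longer than $t$. Lemma~\ref{lem:repair}, applied to the whole cloud with no initial bonds, gives $\OPT\le CLN^{1-1/d}$. So the expected number of these bonds is at most $CL^d/t$.

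If a bond of length at most $t$ joins $x\in Y_h$ to another cluster $Y_{h'}$, then
\[
|x-h|\le|x-h'|\le|x-h|+2t .
\]
There are two possibilities. Either $x$ has no hub within $w$, or two candidates lie at distances $a\le w$ and $a'\in[a,a+2t]$ from $x$. For a site added at $x$, the first has probability at most $Ce^{-c(\ln\ell)^d}$ by Lemma~\ref{lem:void}. The second has probability at most $C\ell^{-2d}w^{2d-1}t$, by counting pairs of candidates. Each site has $q$ bonds, and $\EE|H|\le3(L/\ell)^d$. Therefore
\[
\EE\sum_h(X_h+1)\le\delta(\ell)L^d,\qquad
\delta(\ell)=C\big[\ell^{-1/2}(\ln\ell)^{2d-1}+e^{-c(\ln\ell)^d}\big].
\]

By H\"older's inequality and Eq.~\eqref{eq:radius}, the first term of Eq.~\eqref{eq:excess} has expectation at most $C\delta(\ell)^{1-1/d}L^d$. Since $\delta(\ell)\to0$, this is an arbitrarily small multiple of $L^d$ for large $\ell$. With $\ell$ fixed, Eq.~\eqref{eq:moments} makes the second term equally small for large $M$.

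It remains to check that $\EE\,\OPT\ge cL^d$. Choose $a$ with $3v_da^d=1/4$. The expected number of sites with another site within $a$ is at most $L^d/4$, whereas $\EE N\ge L^d/2$. Each remaining site contributes at least $qa/2$ to $\OPT$. This proves (b).

\subsection{Micro-scale equivalence}

We describe a \emph{local generator} that produces the cloud and the lattice together. Its input, the \emph{noise}, is an unconditioned pair $(\Pi,\Xi)$. Each candidate also carries a list of $m$ independent uniform points of its core and a list of $3^d$ independent fair bits.

For even $q$, the generator simply runs the algorithm. For odd $q$, it finds $H$, the cells and $\Gamma$ as before, and replaces Phase~3 by two steps:
\begin{enumerate}
\item[(i)] If the edge $e=hh'$ has rank $i$ at $h$ and rank $i'$ at $h'$, let $\tau_e$ be the sum modulo 2 of the $i$th bit of $h$ and the $i'$th bit of $h'$.
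\item[(ii)] Empty the core of each hub and refill it with the first $m-1$ or $m$ points of its list, whichever makes Eq.~\eqref{eq:parity} true.
\end{enumerate}
It then runs Phases 4 and 5. No listed bit is used twice, so the $\tau_e$ are independent and fair. Local descriptions of uniform solutions to parity equations have been studied for even subgraphs~\cite{ars}. Here the sites themselves absorb the constraint.

\begin{lemma}\label{lem:law}
Given $H\ne\emptyset$, the generator and the algorithm under $\PP$ produce the same joint law of sites and bonds.
\end{lemma}

\begin{proof}
The event $H\neq\emptyset$ implies $N>q$, which settles even $q$. Let $q$ be odd. Let $\omega$ consist of $\Xi$, $H$, and all sites outside the cores of hubs. It determines the cells and $\Gamma$.

Candidates with no other candidate within $2\rho$ have disjoint cores. Under $\PP_0(\,\cdot\mid\omega)$ the contents of the hub cores are therefore independent. By Eq.~\eqref{eq:fair}, each holds $m-1$ or $m$ independent uniform points, with probability $1/2$ each. So the vector $\pi=(n_h\bmod2)_{h\in H}$ is uniform on $\mathbb Z_2^H$. Together with $\omega$, it determines the core counts.

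In particular $\PP_0(N\text{ even}\mid\omega)=1/2$ whenever $H\ne\emptyset$. Conditioning on even $N$ thus leaves the law of $\omega$ given $H\ne\emptyset$ unchanged. It makes $\pi$ uniform on the vectors of even sum.

These vectors form the image of the linear map $\partial\tau=(\sum_{e\ni h}\tau_e)_h$, because $\Gamma$ is connected. Phase~3 draws $\tau$ uniformly from $\partial^{-1}(\pi)$, and all these fibers have the same size. Hence, given $\omega$, the vector $\tau$ is uniform over all bit assignments, and $\pi=\partial\tau$. The positions in the cores remain independent and uniform. This is the law produced by (i) and (ii).
\end{proof}

By Lemma~\ref{lem:void}, the two outputs differ by at most $Ce^{-cL^d}$ in total variation.

\begin{lemma}\label{lem:local}
On $A(x,r)$, the generator's window in $B(x,r)$ is determined by the noise in $B(x,15r)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:rng} repeatedly. Sites in $B(x,r)$ belong to hubs in $B(x,2r)$. Their bonds depend on the clusters of these hubs and of their $\Gamma$-neighbors, which lie in $B(x,6r)$. The cores of all these hubs depend on their cells and on the bits of their edges. Those bits depend on edge ranks at hubs in $B(x,10r)$. The ranks are determined by the hubs in $B(x,14r)$. Finally, whether a candidate is a hub is decided within distance $2\rho\le r$.
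\end{proof}

Run the generator on noise in $\mathbb R^d$ to define $G_\infty$. It is well defined, because almost surely $A(0,r)$ holds for all large integers $r$. No step refers to an origin or a direction, so its law is invariant under isometries.

A ball of radius $L/4$ in the torus is isometric to a Euclidean ball, so we may use the same noise in both. Lemmas~\ref{lem:void} and~\ref{lem:local} with $r=L/60$ then give the first estimate in (e). They also give the second, since disjoint balls carry independent noise. The sites of $G_\infty$ are Poisson, because the conditioning in $\PP$ has a vanishing effect on a fixed window as $L\to\infty$. Connectedness of $G_\infty$ is shown in the next section.

\section{Effective Dimension}
\label{sec:dimension}

Short bonds and connectedness do not by themselves make a lattice $d$-dimensional, as a short ring through all sites shows. We now prove (d). Linear route lengths in Poisson proximity graphs were obtained by Aldous~\cite{aldous}, and general lower bounds on graph distances by L\"uchtrath~\cite{luchtrath}. We give direct arguments on the torus, using the descending chains of Ref.~\cite{hm}.

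\begin{lemma}\label{lem:detour}
If $|u-v|\le1$, then $s(u)$ and $s(v)$ are joined by a lattice path inside $B(u,R)$, except with probability $C\exp(-cR^{d/(d+1)})$.
\end{lemma}

\begin{proof}
The claim is trivial if $R$ exceeds the diameter of the torus. Otherwise the event $H=\emptyset$ is absorbed in the bound.

On $A(u,r)$, both sites lie in $B(u,2r)$, and their hubs $h_u,h_v$ lie in $B(u,3r)$. Build a path in $\Gamma$ from $h_u$ to $h_v$ by repeatedly inserting witnesses, as in Lemma~\ref{lem:rng}. Each member of each pair that occurs can be reached from $h_u$ or $h_v$ by a sequence of strictly decreasing steps, none shorter than the pair itself and none longer than $6r$. This follows by induction: when $ab$ is replaced by $az$ and $zb$, append the step $az$ to the sequence of $a$, or $zb$ to that of $b$. Erasing loops makes the points of the sequence distinct and keeps the steps decreasing.

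Put $\lambda=v_d(6r/\ell)^d$. Under $\PP_0$, the expected number of such sequences of candidates with $k$ steps, starting in $B(u,3r)$, is at most
\[
v_d(3r/\ell)^d\,\lambda^k/k! .
\]
For $k=\lceil e^2\lambda\rceil$ this is at most $Ce^{-cr^d}$. If there is no such sequence, all hubs of the path lie within $r'=3r+6rk\le Cr^{d+1}$ of $u$. On $A(u,r')$ their clusters lie in $B(u,2r')$, and their union contains the required lattice path. Take $r$ to be a small multiple of $R^{1/(d+1)}$, and adjust $C$ to cover bounded $R$.
\end{proof}

For $|u-v|\le1$, the distance $D(u,v)$ is at most the number of sites in the smallest ball about $u$ of integer radius that contains such a path. By the lemma and Cauchy--Schwarz, $\EE D(u,v)\le C$. Summing over unit steps gives the upper bound in (d).

The lemma concerns a bounded window, so it passes to $G_\infty$. Every site of $G_\infty$ equals $s(u)$ for some rational point $u$. Hence $G_\infty$ is connected, which completes (e).

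For the lower bound, a lattice path projects to a walk in $\Gamma$ with no more steps. Divide the torus into equal cubes of side between $b$ and $2b$, and put $r=\sqrt d\,b$. Call a cube with center $z$ \emph{good} if $A(z,r)$ holds. By Lemma~\ref{lem:rng}, an edge meeting a good cube has length at most $4r$, and so meets at most $C_1(d)$ cubes.

Under $\PP_0$ a cube is bad with probability at most $\theta=Ce^{-cb^d}$. Among any $n$ cubes, at least $n/C_2(d)$ have mutually independent states. Call cubes adjacent if they touch. The probability that some self-avoiding path of $n$ cubes from a given start has at least $n/2$ bad cubes is then at most
\[
(2\cdot3^d)^n\,\theta^{\,n/(2C_2)}\le e^{-n},
\]
once $b$ is a large enough constant.

Except with probability $Ce^{-c|u-v|^d}$, the hubs of $s(u)$ and $s(v)$ lie within $|u-v|/4$ of $u$ and $v$. Any walk between them then meets all cubes of a self-avoiding path of $n=\lceil|u-v|/(4r)\rceil$ cubes. There are at most $C|u-v|^d$ possible starting cubes. For large $|u-v|$ it follows that, with probability at least $1/2$, every such walk meets $n/2$ good cubes. It then has at least $n/(2C_1)$ edges. This proves (d) and completes Theorem~\ref{thm:main}. In particular, the mean shortest path between two random locations is of order $L\sim N^{1/d}$.

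\section{Application}
\label{sec:application}

Consider the ferromagnetic Ising model on $G_L$,
\[
\mathcal H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y,\qquad\sigma_x=\pm1,
\]
at inverse temperature $\beta$. Thermal averages are denoted by $\langle\cdots\rangle$. The next result shows that the lattice supports a phase transition, even for $q=3$.

\begin{theorem}\label{thm:ising}
If $(q-1)\tanh\beta<1$, then $\sum_y\langle\sigma_x\sigma_y\rangle$ is bounded uniformly in $x$, $L$ and the realization. There is also $\beta_1<\infty$ such that
\[
\EE\langle\sigma_{s(u)}\sigma_{s(v)}\rangle\ge\tfrac12
\]
for all $\beta\ge\beta_1$, all large $L$, and all $u,v$.
\end{theorem}

\begin{proof}
Fisher's inequality~\cite{fisher} bounds $\langle\sigma_x\sigma_y\rangle$ by the sum of $(\tanh\beta)^{|\gamma|}$ over self-avoiding paths $\gamma$ from $x$ to $y$. At most $q(q-1)^{n-1}$ such paths of length $n$ start at $x$. This gives the first claim.

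For the second, open each bond independently with probability $\tanh\beta$. By the random-cluster representation and its comparison inequality~\cite{grimmett}, $\langle\sigma_x\sigma_y\rangle$ is at least the probability of an open path from $x$ to $y$. By Lemma~\ref{lem:law} we may work with the local generator.

Use cubes of side between $b$ and $2b$, and put $R=4\sqrt d\,b$. For $|z-z'|\le2\sqrt d\,b$, let $E(z,z')$ be the event that all of the following hold:
\begin{itemize}
\item $A(z,R)$ occurs;
\item $s(z)$ and $s(z')$ lie within $b$ of $z$ and $z'$, and are joined by a lattice path in $B(z,R)$;
\item all bonds at sites of $B(z,R)$ are open.
\end{itemize}
Apply Lemma~\ref{lem:detour} with radius $b$ to the $\mathcal O(b)$ unit steps from $z$ to $z'$. Together with Lemma~\ref{lem:void}, it shows that the first two conditions have probability close to one for large $b$. With $b$ fixed, so does the third for large $\beta$, uniformly in large $L$.

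The events $E(z,z')$ for centers of cubes sharing a face define a bond percolation on a discrete torus. By Lemma~\ref{lem:local}, its range of dependence, measured in cubes, depends only on $d$. Such a process dominates independent percolation of any prescribed density below one, once its marginals are close enough to one~\cite{lss}. For $d\ge2$, the standard contour argument then connects any two given cubes with probability at least $0.9$, uniformly in $L$. Two further events $E$ attach $s(u)$ and $s(v)$ to their cubes, and the claim follows.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

CC lattices can be built in expected linear time for every $q\ge3$ and $d\ge2$. The lattices obtained here are connected, nearly as short as possible, and $d$-dimensional on large scales. They are isotropic in the infinite-volume limit and satisfy micro-scale equivalence with an error exponentially small in the volume. For odd $q$ a nonlocal step is unavoidable, but its influence on local statistics can be cancelled exactly.

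The guarantees are asymptotic. The constants are large and have not been optimized, and the cost of the exhaustive search grows rapidly as $\varepsilon\to0$. That search is needed only for (b). It may be replaced by any polynomial-time rule that acts on one cluster, respects isometries and returns a connected simple graph with the required degrees. Annealing restricted to moves that keep the cluster connected is one such rule, and all the other statements then remain valid. We make no claim about the universality class of the Ising transition, which Ref.~\cite{sp} studied numerically on its own lattice.

\appendix

\section{Repairing Defective Clusters}
\label{sec:repair}

We prove Lemma~\ref{lem:repair}. Any $n$ points in a Euclidean ball of radius $R$ admit a closed tour of length at most $C(d)Rn^{1-1/d}$~\cite{few}. Lifting to $\mathbb R^d$ gives the same bound on the torus.

\paragraph{Completing the degrees.}
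Put $K=1+q+q^2+q^3$. In a graph with degrees at most $q$, at most $K$ sites are within three bonds of a given site, counting the site itself. Let $W$ consist of the sites with $\deg_F<f$, padded if necessary to $K+1\le q^4-1$ sites. List $W$ along a tour of length $\Lambda\le CR(k+j)^{1-1/d}$.

The number of missing bond ends is even. While any remain, let $x$ and $y$ carry the first two in the list, allowing $x=y$.
\begin{enumerate}
\item If $x\ne y$ and they are not adjacent, add $xy$.
\item Otherwise, among the $K$ sites following $x$ on the closed tour, choose $z$ at graph distance at least four from $x$. If $z$ has a bond $zw$, replace it by $xz$ and $yw$.
\item If this $z$ has no bond, add $xz$.
\end{enumerate}
In case 2, $w$ is at distance at least three from $x$ and at least two from $y$, so the graph stays simple. Also $z$ and $w$ remain connected through $x$ and $y$. In all cases no degree exceeds $f$, two missing ends disappear, and the number of components does not grow.

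By the triangle inequality, the three cases add at most $|x-y|$, $|x-y|+2|x-z|$ and $|x-z|$ to the length. The tour intervals from $x$ to $y$ used in cases 1 and 2 do not overlap, so the terms $|x-y|$ sum to at most $\Lambda$. Each site plays the role of $x$ at most $q$ times, and $z$ is at most $K$ tour steps ahead. So the terms $|x-z|$ sum to at most $qK\Lambda$. The total increase is at most $(2qK+1)\Lambda$.

\paragraph{Merging the components.}
All degrees are now at least $q-1\ge2$, so each of the $j'\le j$ components contains a cycle. If $j'\ge2$, choose a bond $x_ix_i'$ on a cycle in each component. Number the components along a short tour through the $x_i$. Delete all these bonds and add $x_i'x_{i+1}$, with indices modulo $j'$. Merging along a tour in this way is in the spirit of Ref.~\cite{cornelissen}.

Each old component stays connected, and the new bonds join the components in a ring. Degrees and simplicity are preserved. Since
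\[
|x_i'-x_{i+1}|\le|x_i'-x_i|+|x_i-x_{i+1}|,
\]
the length grows by at most that of the tour, which is at most $CRj^{1-1/d}$.

Short tours were used only for the length bound. With arbitrary orderings, both stages still succeed and take polynomial time. \qed

\end{document}
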